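\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{subsection}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\val}{\operatorname{val}}
\newcommand{\odd}{\operatorname{odd}}
\newcommand{\D}{\mathcal D}
\newcommand{\half}[1]{\lfloor #1/2\rfloor}
\newcommand{\eps}{\varepsilon}

\title{Covering Points of Graphs by Disjoint Arcs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Call a finite or infinite graph $G$ \emph{$(n,k)$-arc connected}, or $(n,k)$-ac, if any $n$ points of its one-complex can be covered by at most $k$ disjoint arcs. Gartside, Mamatelashvili and Pitz classified these graphs for $k=1$. We classify them for all $n$ and $k$: a connected graph is $(n,k)$-ac if and only if every set $S$ of at most $n$ interior points of edges admits $|S|-k$ internally disjoint arcs joining distinct points of $S$.

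In particular, $(4k+3,k)$-ac implies $(n,k)$-ac for all $n$, and the number $4k+3$ is optimal. Apart from finitely many homeomorphism types, the $(4k+2,k)$-ac graphs are the subdivisions of the cubic $3$-connected graphs in which deleting at most $4k+2$ edges never leaves more than $2k$ odd components.
\end{abstract}

\maketitle

\section{Introduction}

A graph $G$ determines a topological space, its one-complex $|G|$. The classical problem of finding a path through prescribed vertices thus has a geometric companion, in which the prescribed points may lie anywhere in $|G|$. The graph is \emph{$n$-arc connected} ($n$-ac) if any $n$ such points lie on an arc.

Espinoza, Gartside and Mamatelashvili \cite{EGM} proved that a finite $7$-ac graph is $n$-ac for every $n$. Gartside, Mamatelashvili and Pitz \cite{GMP} completed the classification, for finite and infinite graphs, by treating each of $n=3,\dots,7$ separately. They found nine $7$-ac graphs up to homeomorphism. The other $6$-ac graphs are the subdivisions of those cubic $3$-connected graphs which no six edges cut into four components. Gartside and Pitz \cite{GP} carried this classification over to Freudenthal compactifications. Related results concern cycles through a few edges of a cubic graph \cite{AHT}, and closed trails through any $n$ edges, where Knappe and Pitz \cite{KP} showed that odd cuts are the only obstacle.

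Here we ask how many arcs are needed when one is not enough. Say that $G$ is \emph{$(n,k)$-ac} if any $n$ points of $|G|$ can be covered by at most $k$ pairwise disjoint arcs, and \emph{$(\omega,k)$-ac} if this holds for every $n$. There is an evident necessary condition. An \emph{$S$-arc} is an arc that meets $S$ precisely in its two endpoints. If $k$ disjoint arcs cover a finite set $S$, then cutting them at the points of $S$ produces at least $|S|-k$ internally disjoint $S$-arcs. The maximum number of such arcs is given by a theorem of Mader \cite{Mader}; see also \cite{Schrijver}. For a single set $S$ this condition is far from sufficient, because the $S$-arcs may close up into circles.

Our main result, Theorem~\ref{main}, says that the condition becomes sufficient once it is imposed on all sets of at most $n$ interior points of edges. This holds for every $n$, every $k$ and every connected graph. A graph which is not $(n,k)$-ac therefore always has an explicit combinatorial obstruction. One should not expect a polynomial test, since recognizing $(n,k)$-ac graphs is coNP-complete when $n$ and $k$ are part of the input (Proposition~\ref{hard}).

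The criterion simplifies in three cases. In graphs of maximum degree $3$ it is a parity condition (Theorem~\ref{subcubic}). For $n=4k+2$ and $n=4k+3$ it gives Theorems~\ref{six} and~\ref{seven}, which for $k=1$ are the characterizations of $6$-ac and $7$-ac graphs in \cite{GMP}. For example, a finite connected graph is $(4k+3,k)$-ac if and only if $\sum_v|\deg v-2|\le 2k$.

The proof does not use the case $k=1$. Its main step is an upper bound for the number of arcs needed to cover a fixed set of edges. The decompositions in this bound are Mader's, with an added term that pays for circles. The induction is modelled on Anderson's proof of Tutte's theorem \cite{Anderson}, and one step adapts Rado's deletion proof of Hall's theorem \cite{Rado}.

\section{Preliminaries}

\subsection{Notation and Conventions}

Throughout, $n,k\ge1$, and $G$ is a connected graph with at least one edge. It may be infinite and may have loops and parallel edges. For a finite set $F\subseteq E(G)$, a component of $G-F$ is \emph{odd} if it contains an odd number of the $2|F|$ ends of edges in $F$. The number $\odd(F)$ of odd components is even, and does not decrease when $F$ is enlarged. A \emph{$3$-cut} is an edge cut with three edges. It is \emph{trivial} if one side is a single vertex.

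We call $G$ \emph{reduced} if it has no loops and no vertices of degree $2$. Every $G$ has a \emph{reduction} $G^\circ$. For a cycle, ray or double ray this is a single edge. Otherwise suppress the vertices of degree $2$, replacing rays of such vertices by pendant edges; then replace each loop by a pendant edge, and suppress again. Put
\[\tau(G)=\sum_{v\in V(G^\circ)}|\deg v-2|.\]
This is even or infinite. For a finite graph other than a cycle, the sum may equally be taken over $G$.

The space $|G|$ is a continuous injective image of $|G^\circ|$ with some leaves removed. Hence $G$ is $(n,k)$-ac if $G^\circ$ is. Also, a set $S$ of midpoints of distinct edges of $G^\circ$ corresponds to a set in $|G|$ with the same maximum number of internally disjoint $S$-arcs, since a single point on a loop, as on a pendant edge, ends at most one of them. It therefore suffices to prove our characterizations for reduced graphs.

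\subsection{Background from graph theory}

We use Menger's theorem \cite{Diestel} and elementary matroid theory \cite{Oxley}. Let $c$ be a set of vertices in a finite graph with vertex set $B$. The subsets of $B$ that can be linked to $c$ by disjoint paths are the independent sets of a matroid of rank $|c|$, the \emph{gammoid}. The rank $\rho(F)$ of a set $F$ is the least size of a set meeting all $c$--$F$ paths. The rank function of the dual matroid satisfies
\begin{equation}\label{dual}
\rho^*(B\setminus F)=|B\setminus F|+\rho(F)-|c|.
\end{equation}
In particular, $F$ is a flat of the gammoid if and only if the dual, restricted to $B\setminus F$, has no coloop.

\subsection{Background on $(n,k)$-arc connectedness}

A \emph{network} $N$ is a loopless graph with a finite set of \emph{ports}, each of degree at most $1$, partitioned into \emph{classes} of size one (\emph{singletons}) or two (\emph{pairs}). The other vertices are \emph{nodes}. Let $N^+$ be obtained by adding a \emph{pair edge} between the two ports of each pair.

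A \emph{cover} is a finite set $L\subseteq E(N)$ which, together with the pair edges, forms a disjoint union of paths. Its \emph{tips} are the ports incident with no edge of $L$ and the nodes incident with exactly one. Let $\delta(N)$ be the least number of tips of a cover. It has the parity of the number of ports.

Let $G$ be reduced and let $T\subseteq E(G)$ be a finite set of \emph{marked} edges. The network $N(G,T)$ arises by subdividing each marked edge twice, declaring the two new vertices a pair, and deleting the edge between them.

\begin{lemma}\label{edges}
A reduced graph $G$ is $(n,k)$-ac if and only if $\delta(N(G,T))\le2k$ whenever $|T|\le n$. Moreover, $\delta(N(G,T))\le\tau(G)$ for all $T$.
\end{lemma}

\begin{proof}
Disjoint arcs covering the midpoints of the marked edges can be adjusted to begin and end at ports. Thus $\delta(N(G,T))/2$ is the least number of such arcs. Given $n$ arbitrary points, mark for each of them an edge whose closure contains it. A point missed by a cover then lies just beyond a tip, and is reached by prolonging that arc.

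If $\tau(G)$ is finite, then so is $G$, and we may take $T=E(G)$. Join each leaf to its port. At each other vertex in turn, join two of its ports that lie on different paths so far. This is possible since a path has only two ends. The resulting cover has $\tau(G)$ tips.
\end{proof}

\subsection{Decompositions and obstructions}

A \emph{decomposition} $\D$ of a network $N$ consists of
\begin{itemize}
\item a finite set $X$ of nodes, and a partition of $V(N)\setminus X$ into \emph{regions};
\item a set of \emph{idle} pairs, each contained in a region, all other classes being \emph{active};
\item pairwise disjoint \emph{moats} $B_c\subseteq V(N)\setminus X$, one for each active class $c$, such that the ports in $B_c$ are those of $c$, and every edge joining two regions has both ends in the same moat.
\end{itemize}
The vertices in moats are \emph{boundary vertices}. A moat without nodes is \emph{trivial}. For a region $Y$, let $b(Y)$ count its boundary vertices and $u(Y)$ its idle pairs. Define
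\[\beta(Y)=\half{u(Y)}+\eps(Y),\quad\text{where $\eps(Y)\in\{0,1\}$ makes $\beta(Y)\equiv b(Y)$ mod $2$.}\]
The region is \emph{slack} if $\eps(Y)=1$. The \emph{value} of $\D$ is
\begin{equation}\label{value}
\val(\D)=\sum_{c\text{ active}}|c|-2|X|+\sum_Y\bigl(\beta(Y)-b(Y)\bigr).
\end{equation}
We require each $b(Y)$ to be finite and only finitely many terms to be non-zero. The value has the parity of the number of ports. Let $\val(N)$ be the largest value; decompositions attaining it are \emph{optimal}. For finite $N$,
\begin{equation}\label{finitevalue}
\val(\D)=\sum_Y\beta(Y)-R,\qquad R=2|X|+\#\{\text{nodes in moats}\}.
\end{equation}

To \emph{dissolve} a moat $B_c$, merge all regions meeting it into one region $Y^*$. Then make $c$ idle if it is a pair, and replace $B_c$ by $c$ if it is a singleton. The value changes by
\begin{equation}\label{dissolve}
\sum_{Y\cap B_c\neq\emptyset}\bigl(|Y\cap B_c|-\eps(Y)\bigr)-|c|+\eps(Y^*)+\gamma,
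\end{equation}
where $\gamma=\half{u(Y^*)}-\sum\half{u(Y)}\ge0$. This change is even. So \emph{dissolving does not lower the value if $c$ is a singleton, or if $B_c$ meets a non-slack region, or meets some region twice}.

An \emph{obstruction} in a reduced graph $G$ is a decomposition of some $N(G,T)$ with no idle pairs. Its \emph{size} is $|T|$, and its value is
\[2\Bigl(|T|-|X|-\sum_Y\half{b(Y)}\Bigr).\]
Its regions are called \emph{odd} or \emph{even} according to $b(Y)$, so the slack ones are the odd ones. When a moat of an obstruction is dissolved, we unmark its edge; then \eqref{dissolve} holds with $\gamma=0$. Splitting regions into their components never lowers the value of an obstruction. Any finite $F\subseteq E(G)$ gives an obstruction of size $|F|$ and value $\odd(F)$, with $X=\emptyset$ and trivial moats.

\section{Characterizing $(n,k)$-ac Graphs}

\subsection{The general characterization}

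\begin{theorem}\label{main}
For a connected graph $G$ and $n,k\ge1$, the following are equivalent:
\begin{enumerate}
\item $G$ is $(n,k)$-ac;
\item every set $S$ of at most $n$ interior points of edges admits at least $|S|-k$ internally disjoint $S$-arcs;
\item $G^\circ$ has no obstruction of size at most $n$ and value greater than $2k$.
\end{enumerate}
\end{theorem}

We saw $(1)\Rightarrow(2)$ in the introduction. For $(2)\Rightarrow(3)$, take an obstruction and let $S$ consist of the midpoints of its marked edges. Every $S$-arc contains a path between two different moats. This path meets $X$ or contains two boundary vertices of one region. So there are at most $|X|+\sum_Y\half{b(Y)}$ internally disjoint $S$-arcs, and (2) bounds the value by $2k$.

The implication $(3)\Rightarrow(1)$ has three parts. Proposition~\ref{cover} produces a decomposition from a set of edges that is hard to cover. Proposition~\ref{convert} turns it into an obstruction, with one exception, which Proposition~\ref{exception} settles.

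\subsection{Covering a fixed set of edges}

\begin{prop}\label{cover}
Every network $N$ satisfies $\delta(N)\le\val(N)$.
\end{prop}

The following lemma will be used to avoid cycles.

\begin{lemma}\label{transitions}
Let $H$ be a finite multigraph with positive integer edge weights, in which loops have weight at least $2$ and each vertex set $A$ spans weight at most $2|A|+1$. Suppose each vertex has a non-empty list of matchings on its half-edges, such that every half-edge is missed by some matching in the list. Then one can choose a matching at each vertex so that no closed trail follows the chosen matchings.
\end{lemma}

\begin{proof}
We use induction on $|V(H)|$. After making choices on a set $A$ without creating a closed trail, we may \emph{splice} $A$: delete it, and replace each trail that passes through $A$ between outside vertices by an edge of the same total weight. New loops have weight at least $2$.

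If a vertex $v$ has degree at most $3$, solve $H-v$ and splice it. At most one loop remains at $v$, and we choose a matching that misses one of its halves. This includes the case $|V(H)|=1$.

If a non-empty proper subset $A$ spans weight at least $2|A|$, solve $H[A]$ and splice it. The hypothesis for the sets $A\cup A'$ shows that the result satisfies the hypothesis. So we may assume that $H$ has no loops.

If $v$ has degree $4$, choose a matching at $v$ that misses a half-edge, and hence misses two. Splicing $v$ discards weight at least $2$, so the hypothesis holds for $V(H)-v$. It holds for each smaller set $A$, because $A+v$ spanned weight at most $2|A|+1$.

Otherwise $5|V(H)|\le4|V(H)|+2$, so $H$ consists of vertices $v,w$ and five parallel edges $0,\dots,4$. If a matching at $v$ has at most one pair, a matching at $w$ missing a member of that pair finishes the proof. If not, let $M=\{12,34\}$ miss $0$, and let $M'$ miss $1$. By symmetry, the pair of $M'$ containing $2$ does not contain $4$, so the other pair does. Choose a matching at $w$ that misses $4$. It cannot contain both $12$ and the pair of $M'$ containing $2$. Hence one of $M$, $M'$ works.
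\end{proof}

\begin{proof}[Proof of Proposition~\ref{cover}]
First let $N$ be finite, and use induction on the number of nodes. If there are none, treat the components of $N^+$ separately. For a path, use all its edges, and take the components of $N$ as regions with all classes active. For a cycle, omitting an edge leaves two tips. Value at least $2$ is attained by two one-point regions if the cycle has one pair, and by a single region with all pairs idle otherwise.

Now let $x$ be a node. As $\delta(N)\le\delta(N-x)$, we may assume $\val(N-x)\ge\val(N)+2$. Adding $x$ to $X$ then gives an optimal decomposition of $N$ with $X\ne\emptyset$. Among all of these choose $\D$ so that, in order of priority,
\begin{enumerate}
\item[(E1)] the union of the slack regions has fewest vertices;
\item[(E2)] $\sum_Y\half{u(Y)}$ is least;
\item[(E3)] the number of active pairs is least;
\item[(E4)] the number of nodes in moats is greatest.
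\end{enumerate}

\smallskip\noindent\textbf{Claim 1.} \emph{No region meets the moat of a pair twice.}

Otherwise dissolve that moat. By optimality, \eqref{dissolve} is zero, and its first sum is positive. If $Y^*$ is slack, then so were all the merged regions, and $\gamma=0$; this contradicts (E3). If $Y^*$ is not slack, then by (E1) no merged region was slack. Again $\gamma=0$, contradicting (E3).

\smallskip
For a region $Y$, let $N_Y$ be the network on $N[Y]$ whose pairs are the idle pairs in $Y$, with a singleton port $\hat b$ for each boundary vertex $b\in Y$. Here $\hat b=b$ if $b$ is a port, and otherwise $\hat b$ is a new port attached to $b$. For an edge $e=xv$ with $x\in X$ and $v\in Y$, let $N_{Y,e}$ be $N_Y$ with a further singleton port $x_e$ attached to $v$. These networks have fewer nodes than $N$.

\smallskip\noindent\textbf{Claim 2.} \emph{We have $\delta(N_Y)\le\beta(Y)$. If $Y$ is slack, each of the following has a cover with at most $\beta(Y)-1$ tips:
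\begin{enumerate}
\item[(a)] $N_Y-\{b,\hat b\}$, for any boundary vertex $b\in Y$;
\item[(b)] $N_{Y,e}$, for any edge $e=xv$ as above;
\item[(c)] $N_{Y,e}$ with $\{x_e,\hat b\}$ made a pair, if $u(Y)$ is even and $b\in Y-v$ lies in the moat of a pair.
\end{enumerate}}

By induction it suffices to bound the values. We compute with \eqref{finitevalue}. Call an operation a \emph{flip} if it only changes the parity of $b(Y')$ for one region $Y'$. It loses $1$ if $Y'$ was slack, and gains $1$ otherwise.

A decomposition $\D'$ of $N_Y$, with deleted set $X'$, can be substituted for $Y$ as follows. For each boundary node $b$ of $Y$, delete $\hat b$. This is a flip if $b$ lies in $X'$ or in the moat of $\hat b$. Otherwise $b$ lies in the region of $\hat b$, and we also put $b$ into the moat of $\hat b$, or into $X'$ if it already lies in another moat. In each case we lose at most $1$. Finally unite the moat of each $\hat b$ with the moat of $\D$ that contained $b$. The result is a decomposition of $N$ of value at least $\val(\D)-\beta(Y)+\val(\D')$. Thus $\val(N_Y)\le\beta(Y)$.

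Suppose one of the networks in (a)--(c) has a decomposition $\D'$ of value at least $\beta(Y)+1$; by parity this is what we must exclude. We convert it into a decomposition of $N_Y$, losing at most $1$, and substitute. By optimality every step loses exactly the stated amount. So no region is flipped twice, and a flipped region ends up non-slack. By (E1),
\begin{equation}\tag{$*$}\label{star}
\text{no vertex of $Y$ ends up in $X'$ or in a flipped region.}
\end{equation}

(a) If $b$ is a node, put it into $X'$ and make $\hat b$ a region, contrary to \eqref{star}. If $b$ is a port, add it to the region of its neighbour. This flip contradicts \eqref{star}. If there is no such region, making $b$ a region gains $1$, which is impossible.

(b) Dissolve the moat of $x_e$, so that $v$ lies in $X'$ or in the region of $x_e$. Deleting $x_e$ is a flip, and \eqref{star} fails at $v$.

(c) Suppose $\{x_e,\hat b\}$ is idle, in a region $Y'$. By \eqref{star}, $b\in Y'$. Delete $x_e$ and give $\hat b$ a trivial moat. If $u(Y')$ was odd, the effect is that of a flip, contrary to \eqref{star}. If it was even, we lose $1$ and $u(Y')$ becomes odd. As $u(Y)$ is even, this contradicts (E2).

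Suppose instead that the pair is active. Deleting $x_e$ is a flip, so by \eqref{star} the vertex $v$ is a node in the moat of $\hat b$. By Claim~1 and \eqref{star}, $v$ was not a boundary vertex of $\D$. All old moat nodes remain moat nodes. By (E2), since $u(Y)$ is even, all idle pairs remain idle and the sum in (E2) is unchanged. This contradicts (E4), and proves Claim~2.

\smallskip
Each slack region $Y$ now receives a set of \emph{options}. For each boundary vertex $b\in Y$ there is the option to \emph{drop} $b$, with a fixed cover as in (a). For each $e=xv$, each cover as in (b) is a \emph{link option at $x$}. A link option has \emph{label} $c$ if its path starting at $x_e$ ends at some $\hat b$ with $b$ in the moat of the pair $c$. Otherwise it has a label of its own.

Define a matroid on the set $O$ of all options as a direct sum. A set of link options at $x$ has rank equal to the minimum of $2$ and the number of its labels. The drop options in $B_c$ carry the dual of the gammoid of $c$ in $N[B_c]$. Write $r$ for the rank function, and note that $r(O)\le R$.

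For a set $U$ of regions, let $O^U$ consist of the options of the regions outside $U$. Let $m(U)$ count the active pairs whose moats lie in $\bigcup U$, and put
\[s(U)=\sum_{Y\in U}\eps(Y)+r(O^U)-R.\]
The function $m$ is supermodular.

\smallskip\noindent\textbf{Claim 3.} \emph{$m(U)\le2s(U)+1$ for every $U$. In particular, $r(O)=R$.}

Let $o(U)$ count the regions in $U$ with odd $u(Y)$. Choose $U$ to maximize $m+o-2s$, and maximal subject to this. Put $W=\bigcup U$. By maximality, $U$ contains all non-slack regions and $O^U$ has no coloop. We build a decomposition in which $W$ is part of a single region $W'$.

For each active class $c$, the set $F=B_c\cap W$ is a flat of the gammoid. Take a set $Z$ of $\rho(F)$ vertices meeting all $c$--$F$ paths in $N[B_c]$, with $Z=c$ if $F=B_c$. As $F$ is a flat, it is the set of all vertices that $Z$ separates from $c$, including $Z$ itself. So $F\setminus Z$ consists of nodes with no neighbour in $B_c\setminus F$. Remove them from the moat. If $F=B_c$ and $c$ is a pair, make $c$ idle. By \eqref{dual}, $R$ falls by $\rho^*(B_c)-\rho^*(B_c\setminus F)$.

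Next let $x\in X$. If $O^U$ has rank $0$ at $x$, then all neighbours of $x$ lie in $W\cup X$. Move $x$ into $W'$, lowering $R$ by $2$.

If the rank is $1$, then, as there is no coloop, all options of $O^U$ at $x$ have the same pair $c$ as label. We claim that each neighbour $v\notin W\cup X$ of $x$ lies in $B_c$. If not, Claim~2(c) shows that the region of $v$, which meets $B_c$, has odd $u$. Add to $U$ the $|B_c\setminus W|$ further regions meeting $B_c$. By \eqref{dual}, the rank falls by at least $|B_c\setminus W|-2$ in the summand for $B_c$, and by $1$ at $x$. So $s$ rises by at most $1$, while $m$ and $o$ both rise. This contradicts the choice of $U$. Hence we may move $x$ into both $W'$ and $B_c$, lowering $R$ by $1$.

Altogether $R$ falls by $R-r(O^U)$, and $W'$ has $m(U)$ new idle pairs. The value therefore rises by at least $\half{(m(U)+o(U))}-s(U)$. By optimality $m(U)+o(U)-2s(U)\le1$, proving Claim~3.

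\smallskip
We now discard options, always writing $O$ for the current set and computing $s$ from it. We also maintain a chain $\emptyset=U_0\subset\dots\subset U_\ell$ ending in the set of all regions; initially $\ell=1$. For $U_{i-1}\subseteq U\subseteq U_i$ put
\[\sigma_i(U)=m(U)-m(U_{i-1})-2\bigl(s(U)-s(U_{i-1})\bigr),\]
and call $U$ \emph{tight} if $\sigma_i(U)\ge0$. Perform the following operations for as long as possible.
\begin{itemize}
\item Insert into the chain a tight $U$ strictly between $U_{i-1}$ and $U_i$, provided that no $U'$ with $U\subset U'\subseteq U_i$ has $s(U')\le s(U)$ and $m(U')>m(U)$.
\item Discard an option of a region in $U_i\setminus U_{i-1}$, provided that this lowers $s(U)$ for no tight $U$ with $U_{i-1}\subseteq U\subseteq U_i$.
\end{itemize}
Both preserve the inequalities $\sigma_i\le1$, which hold initially by Claim~3. Since $U_{i-1}$ is tight, discarding never changes $s$ on subsets of $U_{i-1}$ or supersets of $U_i$. In particular $r(O)=R$ throughout.

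In the final chain, the \emph{level} of an active pair $c$ is the least $i$ with $B_c\subseteq\bigcup U_i$. The \emph{level} of a region $Y$ is the least $i$ with $Y\in U_i$.

\smallskip\noindent\textbf{Claim 4.} \emph{At the end each region has at most one option. If a region of level $i$ has an option which is not a coloop of $O^{U_{i-1}}$, then it meets the moat of at most one pair of level at most $i$.}

No insertion is possible. Hence every $U$ strictly between $U_{i-1}$ and $U_i$ has $\sigma_i(U)\le0$, and if equality holds then $m(U)=m(U_i)-1$. No option can be discarded. Hence each option of a region $Y$ of level $i$ is a coloop of $O^U$ for some tight $U\not\ni Y$. If $U\ne U_{i-1}$, then $\bigcup U$ contains the moats of all but one of the pairs of level at most $i$. This gives the second assertion.

Suppose $Y$ has two options $o,o'$, with corresponding tight sets $U,U'$. Submodularity of $r$, applied to $O^U-o$ and $O^{U'}-o'$, gives
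\[s(U\cap U')+s(U\cup U'\cup\{Y\})\le s(U)+s(U')-1.\]
So the values of $\sigma_i$ on the two sets on the left sum to at least $2$, and $\sigma_i(U\cap U')=1$. This is impossible, as $U\cap U'\neq U_i$ and $\sigma_i(U_{i-1})=0$. Claim~4 follows.

\smallskip
Call a slack region \emph{free} if it has no option left. Give each other slack region the cover of its option, and each non-slack region a cover of $N_Y$ with at most $\beta(Y)$ tips. Call a boundary vertex \emph{used} if no remaining option drops it. As $r(O)=R$, the used vertices of each moat are independent in its gammoid.

Form an auxiliary graph from the disjoint union of these covers, their pair edges, and the ports $\hat b$ of the free regions. If $x\in X$ has exactly two options, identify their two ports $x_e$; these options have different labels. If the moat of a pair $c$ has two used vertices $b,b'$, add an edge $\hat b\hat b'$, the \emph{wire} $c$. Every cycle in this graph contains a wire. It contains at least two, by Claim~1 and the condition on labels.

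Each free region will be given the cover that drops one of its boundary vertices, and any wire there will be deleted. A free region without boundary vertices is given a cover of $N_Y$. We make these choices level by level, so that after stage $i$ no cycle uses only wires of level at most $i$.

At stage $i$, ignore the wires of higher level. Call a path joining two ports of free regions of level $i$ a \emph{strand}. The wires at its ends have level $i$.

\smallskip\noindent\textbf{Claim 5.} \emph{If the ends of a family of strands and cycles lie in $q$ free regions, then the family contains at most $2q+1$ wires of level $i$.}

Obtain $U$ from $U_{i-1}$ by adding all regions that meet the moats of these wires. Suppose $Y\in U\setminus U_{i-1}$ meets the moat of such a wire $c$ at $b$, and has an option lying in a circuit of $O^{U_{i-1}}$. This option does not drop $b$, since $B_c$ would then have fewer than two used vertices. So the strand or cycle enters the cover of $Y$ at $\hat b$. By Claim~4 it cannot leave along another wire. It therefore leaves through a vertex $x$ with exactly two options. These lie in no circuit, a contradiction.

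Thus all options of regions in $U\setminus U_{i-1}$ are coloops of $O^{U_{i-1}}$. So $s(U)-s(U_{i-1})$ is the number of free regions in $U\setminus U_{i-1}$, which is at most $q$. Now apply $\sigma_i(U)\le1$.

\smallskip\noindent\textbf{Claim 6.} \emph{At the start of stage $i$ there is no cycle.}

By Claim~5 and the previous stage, a cycle would have exactly one wire $c$ of level $i$. It has other wires, so $i\ge2$. Put $U=U_{i-1}$, and obtain $U'$ by adding the regions that meet $B_c$. Each region in $U'\setminus U$ either drops its vertex of $B_c$, or lies on the cycle. In the latter case it has a link option with label $c$, at a vertex $x$ whose other option belongs to a region in $U$. These $|U'\setminus U|$ options are independent.

Go back to the moment when $U$ was inserted. The rank of $O^U$ in each summand was then the same as now. So at each such $x$ all options of $O^U$ had label $c$, and belonged to regions in $U'$. Hence $r(O^{U'})\le r(O^U)-|U'\setminus U|$ at that moment. This gives $s(U')\le s(U)$ and $m(U')>m(U)$, contrary to the rule for insertion.

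\smallskip
Let $H$ have the free regions of level $i$ as vertices and the strands as edges, each weighted by its number of wires of level $i$. Loops have weight at least $2$ by Claim~1. The possible covers of a free region induce matchings on its half-edges, and the cover dropping $b$ misses the half-edge at $\hat b$. By Claim~5, Lemma~\ref{transitions} applies. It completes stage $i$.

After the last stage the auxiliary graph has no cycle. We turn it into a cover of $N$. If $x\in X$ has $t\ge3$ options, identify two of their ports that lie on different paths, and delete the other $t-2$. This adds at most $t-2$ tips.

In each moat take disjoint paths from the class to the used vertices, trivial at used ports. Their other vertices are all dropped. For a used node $b$, replace the edge $b\hat b$ by the corresponding path. If that edge is absent from the cover, omit the path; its port is then a tip in place of $\hat b$. Also omit any path whose last vertex was dropped by a free region, which costs one tip. The ports that start no path number $|c|$ minus the number of used vertices, and are tips too.

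The slack regions number $|O|+h$, where $h$ counts the free ones. Each saves one tip against $\beta(Y)$, and each free one gives at most one back. The surplus options at $X$ and in the moats cost $|O|-R$ in total. So the cover has at most
\[\sum_Y\beta(Y)-(|O|+h)+h+(|O|-R)=\val(\D)\]
tips. This proves the finite case.

Finally let $N$ be infinite. Each finite subgraph containing the ports has a decomposition of value at least $\delta(N)$. Take the limit of these along an ultrafilter extending the order filter of finite subgraphs. Thus a vertex lies in $X$ or $B_c$, a pair is idle, or two vertices share a region, if this holds almost always. The term $\beta(Y)-b(Y)$ is non-increasing in $b(Y)$, and is at most $0$ when $u(Y)=0$. So \eqref{value} is at least $\delta(N)$ when evaluated on any finite part of the limit that includes the idle pairs. Hence the limit satisfies the finiteness requirements, and has value at least $\delta(N)$.
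\end{proof}

\subsection{Enlarging obstructions}

In this subsection and the next, $G$ is reduced. We use two ways of modifying an obstruction. Newly marked edges always receive trivial moats.

\smallskip\noindent\textbf{Move 1.} Mark an unmarked edge with an end in $X$. A new port next to $X$ forms a region by itself, and any other joins the region of its neighbour. The value rises by $2$ if the other end lies in $X$ or in an even region. Otherwise the value is unchanged, and the region concerned becomes even.

\smallskip\noindent\textbf{Move 2.} Let $v$ be a node in a region $Y$. If $v$ lies in a moat and has at least two edges in $Y$, choose two of them. If $v$ lies in no moat, is not a leaf, is adjacent to a port and has no neighbour in $X$, choose three edges at $v$, including the one to that port. Mark those chosen edges that do not already lead to ports; there are at most two. Move $v$ into $X$, and let the two or three chosen ports at $v$ form one-point regions. What remains of $Y$ has the opposite parity. The value rises by $2$ if $Y$ was even, and is unchanged otherwise.

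\begin{lemma}\label{even}
Suppose an obstruction has $T\cup X\ne\emptyset$, and $Y$ is a connected even region with at least two edges or a neighbour in $X$. Then the value can be raised by $2$ by marking at most two more edges, without changing the other regions.
\end{lemma}

\begin{proof}
If $Y$ has a neighbour in $X$, use Move~1. Otherwise, as $G$ is connected, $Y$ has a boundary vertex $w$. If $w$ has two edges in $Y$, use Move~2 at $w$. If not, its neighbour $v$ in $Y$ has at least two. Move~2 applies at $v$ unless $w$ is a node and $v$ lies in no moat. In that case put $v$ into the moat of $w$ and make $w$ a one-point region. This preserves the value and the parity of $Y$, and Move~2 now applies at $v$.
\end{proof}

Call an obstruction \emph{degenerate} if it has size $1$, its moat contains every vertex, and all its regions are single points. Its value is then $2$.

\begin{lemma}\label{grow}
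Given a non-degenerate obstruction with positive value less than $\tau(G)$, there is one of greater value whose size is larger by at most $4$.
\end{lemma}

\begin{proof}
Suppose not. Keeping the regions connected, apply the following reductions for as long as possible, always using the first that applies.
\begin{enumerate}
\item[(R1)] Dissolve a moat that meets an even region or meets a region twice.
\item[(R2)] Suppose a moat node $v$ has exactly one edge in its region. That edge is unmarked, as the region is odd. Mark it, and let $v$ and its new port form a region. The value is unchanged. Now apply (R1) to the moat of $v$.
\item[(R3)] Apply Move~2, if it marks no new edge.
\item[(R4)] Suppose the set $K$ of nodes of a moat is non-empty and consists of one-point regions. If $K$ has a neighbour in $X$, apply Move~1 there and then (R1) to this moat. Otherwise exactly one port of the moat is adjacent to $K$, since $G$ is connected and the obstruction is non-degenerate. Remove $K$ from the moat and merge it with that port into one region.
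\end{enumerate}
No reduction lowers the value, raises the size, or gives a degenerate obstruction. Each lowers, lexicographically, the triple consisting of the size, the number of non-trivial moats, and the number of ports that are not one-point regions. So the process ends.

By (R1), an even region would now have no boundary vertex, and hence a neighbour in $X$. So Lemma~\ref{even} shows that all regions are odd. Let $Y$ be a region with an edge. If it has a neighbour in $X$, Move~1 makes it even, and Lemma~\ref{even} gives a gain. So it has none.

Suppose $Y$ has at least two edges. By (R2), Move~2 applies at a boundary node of $Y$ or at the neighbour of a port. By (R3) it marks an edge, so it leaves a non-empty even remainder. If this has an odd component, splitting it gives a gain. Otherwise Lemma~\ref{even} applies to any component. Indeed, a component to which it does not apply is a single edge joining two boundary vertices, with no neighbour in $X$. One of these is a node, and it had exactly one edge in $Y$, contrary to (R2). At most four edges have been marked, a contradiction.

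Hence every region is a single boundary vertex, or consists of a port and a leaf. By (R4) all moats are trivial. Move~1 shows that every edge is marked. No leaf lies in $X$, since moving it to the region of its port would gain $2$. So $G$ is finite, and the value is $\sum_v|\deg v-2|=\tau(G)$, a contradiction.
\end{proof}

The \emph{excess} of an obstruction is twice its value minus its size. Repeated use of Lemma~\ref{grow} gives the following.

\begin{lemma}\label{excess}
Let $\tau(G)>2k$. If some non-degenerate obstruction has positive value, size at most $n$, and excess at least $4k+4-n$, then some obstruction has size at most $n$ and value greater than $2k$. In particular this conclusion holds whenever $n\ge4k+3$.
\end{lemma}

\begin{proof}
If the value is $2q\le2k$, the size is at most $n-4(k+1-q)$, and we apply Lemma~\ref{grow} at most $k+1-q$ times. For the last assertion, let $X$ consist of a vertex of degree at least $3$, and mark three of its edges. Take the three adjacent ports as one-point regions and the rest as a single region. This has size $3$ and value $2$.
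\end{proof}

The \emph{trivial decomposition} of $N(G,T)$ has $X=\emptyset$ and all pairs idle. It has one region, and its value is $2\lfloor(|T|+2)/4\rfloor$.

\begin{prop}\label{convert}
Let $\tau(G)>2k$ and $|T|\le n$. If $N(G,T)$ has a non-trivial decomposition $\D$ of value greater than $2k$, then $G$ has an obstruction of size at most $n$ and value greater than $2k$.
\end{prop}

\begin{proof}
By Lemma~\ref{excess} we may assume $n\le4k+2$, and we may assume that $\D$ has an idle pair. Unmark the idle edges and split the regions into components. If a region $Y$ of $\D$ yields $q$ odd components, then
\[\beta(Y)\le q+2\lfloor u(Y)/4\rfloor,\]
unless $q=0$ and $u(Y)\equiv2,3$ mod $4$. In that case $\beta(Y)$ exceeds the bound by $2$.

Consider such an exceptional $Y$. If one of its idle edges meets $X$, or Lemma~\ref{even} applies to one of its components, we gain $2$ by marking at most two edges. Otherwise each of its idle edges is a component with two boundary vertices. Let $a$ exceptional regions be of this second kind, and put $j=\sum_Y\lfloor u(Y)/4\rfloor$. We now have an obstruction of some size $t$ and value $z$, with at least $2a$ even regions that have boundary vertices, and
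\[\val(\D)\le z+2a+2j,\qquad n\ge t+2a+4j.\]
Define the \emph{worth} of an obstruction as its excess plus the number of even regions with boundary vertices. Our obstruction has worth at least $2\val(\D)-n\ge4k+4-n\ge2$.

Suppose a moat meets $i\ge1$ even regions, and dissolve it. By \eqref{dissolve} the value rises by some $\Delta\ge\max\{0,i-2+\eps(Y^*)\}$. Counting $Y^*$ if it is even, the worth rises by
\[2\Delta+1-i+(1-\eps(Y^*))\ge0.\]
If $Y^*$ has no boundary vertex, it cannot be all of $G$, since the worth so counted would be $1$. It therefore has a neighbour in $X$. Move~1 then gains $2$ with one mark, which more than compensates for not counting $Y^*$.

These steps never raise the size, and each lowers the size or raises the value. So we reach an obstruction whose worth equals its excess. It is non-degenerate, because from the first unmarking onwards either $X\ne\emptyset$ or some region has an edge. Lemma~\ref{excess} completes the proof.
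\end{proof}

\begin{lemma}\label{parity}
If $G$ has maximum degree at most $3$ and an obstruction of size at most $n$ and value greater than $2k$, then $\odd(F)>2k$ for some $F$ with $|F|\le n$.
\end{lemma}

\begin{proof}
Moving $x\in X$ into the union of the at most three adjacent regions loses at most $1$, and so by parity loses nothing. Take such an obstruction with $X=\emptyset$ and connected regions, of least size, and then with fewest non-trivial moats. Neither (R1) nor (R2) applies. We show that all moats are trivial; the value is then $\odd(T)$.

Suppose $B_c$ is non-trivial. It suffices to dissolve it and mark one edge so as to split $Y^*$ into two odd regions. If a port of $c$ is not a one-point region, the edge of $c$ itself does this. Otherwise both ports have their neighbours in $B_c$. As $|T|\ge2$ and $G$ is connected, some node $v\in B_c$ with a neighbour in $B_c$ is not a one-point region. It has two edges in its region, by (R2). Marking its third edge splits off that region, which is odd.
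\end{proof}

\subsection{Cubic $3$-connected graphs}

The trivial decomposition remains to be dealt with. It matters only when $|T|=4k+2$.

If all edges leaving a vertex set $A$ are marked, let $N(A)$ be the subnetwork of $N(G,T)$ formed by $A$ and the adjacent ports. A port whose partner is omitted becomes a singleton.

\begin{lemma}\label{count}
Let $G$ be finite, simple, cubic and $3$-edge-connected, with $|T|\ge2$. Obtain $N$ from $N(A)$ by deleting singleton ports and unmarked edges, so that $N^+$ is connected and $f$ half-edges at $A$ are lost. Suppose $N$ has $u$ pairs and $g$ singletons, and at most $d$ disjoint subsets of $A$ are sides of $3$-cuts contained in $T$. Then
\[2\delta(N)\le u+\max\{2,\ f+(g+d)/2\}.\]
\end{lemma}

\begin{proof}
By Proposition~\ref{cover} it suffices to bound $\val(N)$. As in Lemma~\ref{parity}, there is an optimal decomposition with $X=\emptyset$. Choose one minimizing the number of active pairs plus moat nodes. By \eqref{dissolve}, singletons have trivial moats, and the vertices in the moat of a pair lie in distinct slack regions.

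Every moat node has at least two neighbours in its moat. Otherwise we could remove it from the moat and merge its region with that of its neighbour there, if any, without loss. Consequently every boundary vertex has at most one edge in its region.

If no pair is active, there is one region and $2\val(N)\le u+2$. Otherwise every region meets the moat of a pair, and so is slack. Call a region \emph{large} if it has more than one vertex. Let $r_c$ count the vertices of $B_c$ in large regions. Then \eqref{finitevalue} gives
\[2\val(N)-u\le\sum_{Y\text{ large}}2+\sum_{c\text{ active pair}}(3-2r_c).\]
Give a boundary vertex weight $1/2$ if its moat is trivial, and $1$ otherwise. Let each large region pass the weight of each of its boundary vertices to the corresponding moat. The singletons receive $g/2$ in total. A trivial moat of a pair ends with $3-4+1=0$.

A non-trivial moat ends with $3-r_c$. Its node set $M$ is not all of $V(G)$. Indeed, otherwise a second marked edge would put two nodes of $M$ in one region, if idle, or would give a non-slack region consisting of a node and a port, if active. Each edge of $G$ leaving $M$ corresponds to a lost half-edge at $M$, to a node of $M$ in a large region, or to a port of $c$ in a large region, and these are distinct. So $3-r_c$ is at most the number of half-edges lost at $M$.

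Now let $Y$ be large, and let $I$ be the set of its nodes outside moats. Suppose $I=\emptyset$. Every port of $Y$ is then isolated in $Y$ or adjacent to a moat node of $Y$; idle ports and ports of weight $1/2$ are of the second kind. So $Y$ has two moat nodes if $u(Y)>0$. If $u(Y)=0$, then $b(Y)\ge3$ and some boundary vertex has weight $1$. Either way $Y$ passes on at least $2$.

Suppose $I\neq\emptyset$. We have $I\ne V(G)$, as the ports of an active pair lie in different regions. Edges of $G$ leaving $I$ are either lost or lead to distinct boundary vertices of $Y$, possibly through an idle pair. So $b(Y)\ge3-f_I$, where $f_I$ half-edges are lost at $I$. If $f_I\ge1$, then $Y$ retains at most $(1+f_I)/2\le f_I$. If $f_I=0$, it retains a positive amount only when it has exactly three boundary vertices, all of weight $1/2$. That amount is $1/2$, and $I$ is then a side of a $3$-cut in $T$. Summing proves the lemma.
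\end{proof}

Suppose $|T|=4k+2$ and $T$ contains a $3$-cut $\{e_1,e_2,e_3\}$ of a cubic $3$-edge-connected graph. Its sides are connected. Name them $A$ and $B$ so that the numbers of marked edges inside them satisfy
\[u_A\in\{4i,4i+1\},\qquad u_B\in\{4j+2,4j+3\},\qquad i+j=k-1.\]
To prove $\delta(N(G,T))\le2k$, it suffices to show that
\begin{enumerate}
\item[(B)] $\delta(N(B))\le2j+1$, and
\item[(A)] for any two singleton ports, $N(A)$ has a cover with at most $2i+1$ tips that does not join them.
\end{enumerate}
Indeed, the cover of $N(B)$ joins at most two of its singletons, and we apply (A) to their partners.

\begin{lemma}\label{nocut}
If $G$ is cubic and $3$-edge-connected, $|T|=4k+2$, and $T$ contains no $3$-cut, then $\delta(N(G,T))\le2k$.
\end{lemma}

\begin{proof}
We first reduce to finite graphs. Let $W$ be the set of ends of marked edges. Take a finite connected subgraph $H\supseteq T$ in which any two vertices of $W$ are joined by three edge-disjoint paths, and are connected in $H-T$ whenever they are connected in $G-T$. While $H$ has a cut of at most two edges, delete the side that avoids $W$, replacing it by an edge if a path between the two cut edges runs through it. This preserves both properties. It ends with a finite cubic $3$-edge-connected topological minor of $G$ in which $T$ contains no $3$-cut.

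So let $G$ be a finite counterexample with fewest vertices. It is simple. Suppose two marked edges meet at a vertex. The third edge there is unmarked. Delete it, and unmark one of the other two. Lemma~\ref{count}, with $u=4k+1$, $f=2$ and $g=d=0$, gives a cover with at most $2k$ tips. Its path through the remaining marked edge contains the unmarked one, or can be prolonged into it. Hence $T$ is a matching.

No two $3$-cuts cross. Otherwise submodularity would make all four corners sides of $3$-cuts, and so of odd order, whereas two corners together also form such a side. Take a minimal side of a $3$-cut with more than one vertex. No edge inside it lies in a non-trivial $3$-cut. It contains two adjacent edges, one of which, say $e$, is unmarked.

Delete $e$ and suppress its ends. The resulting graph $G'$ is cubic and $3$-edge-connected. Since $T$ is a matching, it gives $4k+2$ distinct marked edges of $G'$, and a cover in $G'$ gives one in $G$. By minimality these edges contain a $3$-cut of $G'$.

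Each side of such a cut corresponds to a vertex set of $G-e$ left by three edges of $T$. This set contains an end of $e$, as $T$ contains no $3$-cut of $G$. Thus no three such sides are disjoint, and Lemma~\ref{count} applies to each of $A$ and $B$ with $d=1$. It gives $2\delta(N(B))\le4j+5$, which is (B) by parity. After deleting any singleton port of $N(A)$ we have $f=1$ and $g=2$, so there is a cover with at most $2i$ tips. Restoring that port as a tip gives (A).
\end{proof}

\begin{prop}\label{exception}
Suppose $\tau(G)>2k$ and $G$ has no obstruction of size at most $4k+2$ and value greater than $2k$. Then $G$ is cubic, $3$-connected and $(4k+2,k)$-ac.
\end{prop}

\begin{proof}
By Lemma~\ref{excess},
\begin{equation}\tag{$\dagger$}\label{dagger}
\text{every non-degenerate obstruction of size at most $4k+2$ has excess at most $1$.}
\end{equation}
A bridge gives size $1$ and value $2$. Marking a cut of two edges, and applying Lemma~\ref{even} to both sides, gives size at most $6$ and value $4$. If $\deg v\ge4$, take $X=\{v\}$ and mark four edges at $v$. This has value $2$ with an even remainder. Splitting the remainder, or applying Lemma~\ref{even} to a component, gives size at most $6$ and value at least $4$. All three contradict \eqref{dagger}. So $G$ is cubic and $3$-edge-connected, and hence $3$-connected as $\tau(G)\ge4$.

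Let $|T|=4k+2$. By Lemma~\ref{nocut}, we may assume that $T$ contains a $3$-cut, and we verify (B) and (A). If (B) fails, Proposition~\ref{cover} and parity give a decomposition of $N(B)$ of value at least $2j+3$. Add $N(A)$ as one region, with $\beta=2i+1$, putting each of its singletons into the moat of its partner. This is a non-trivial decomposition of value at least $2k+2$, contrary to Proposition~\ref{convert}.

For (A), let the two given ports belong to $e_1$ and $e_2$. The case $|A|=1$ is clear. Otherwise form a reduced graph $G_A$ by deleting $B$, joining $e_1$ and $e_2$ into one marked edge, and making $e_3$ a marked pendant edge. It has at most $4i+3$ marked edges. A cover with at most $2i+2$ tips has one at the leaf or its port, and so gives (A).

If there is no such cover, Proposition~\ref{cover} gives a decomposition of value at least $2i+4$, which is non-trivial. By Lemma~\ref{edges}, $\tau(G_A)>2i+2$. Proposition~\ref{convert} and Lemma~\ref{parity} now give at most $4i+3$ edges of $G_A$ leaving at least $2i+4$ odd components. Together with $e_1,e_2,e_3$, these give $F\subseteq E(G)$ with
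\[|F|\le4i+6\le4k+2,\qquad\odd(F)\ge2i+4,\]
where $B$ takes the place of the leaf. This contradicts \eqref{dagger}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
It remains to prove $(3)\Rightarrow(1)$ for reduced $G$. Suppose (3) holds and (1) fails. By Lemma~\ref{edges}, $\tau(G)>2k$, and $\delta(N(G,T))>2k$ for some $T$ with $|T|\le n$. Lemma~\ref{excess} gives $n\le4k+2$. By Proposition~\ref{cover}, some decomposition of $N(G,T)$ has value greater than $2k$. By Proposition~\ref{convert} it is the trivial one, so $|T|=n=4k+2$. This contradicts Proposition~\ref{exception}.
\end{proof}

\subsection{Characterizing subcubic $(n,k)$-ac graphs}

\begin{theorem}\label{subcubic}
A connected graph of maximum degree at most $3$ is $(n,k)$-ac if and only if $\odd(F)\le2k$ for every set $F$ of at most $n$ edges.
\end{theorem}

\begin{proof}
For reduced graphs, combine Theorem~\ref{main} with Lemma~\ref{parity}. The condition is unaffected by reduction: a pendant edge replacing a loop corresponds to a bridge leading to that loop, and one replacing a ray corresponds to an edge of the ray.
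\end{proof}

\subsection{Characterizing $(4k+2,k)$-ac graphs}

\begin{theorem}\label{six}
A connected graph $G$ is $(4k+2,k)$-ac if and only if either $\tau(G)\le2k$, or $G$ is a subdivision of a cubic $3$-connected graph in which $\odd(F)\le2k$ for every set $F$ of at most $4k+2$ edges.
\end{theorem}

\begin{proof}
Sufficiency follows from Lemma~\ref{edges} and Theorem~\ref{subcubic}. Conversely, let $G$ be $(4k+2,k)$-ac with $\tau(G)>2k$. By Theorem~\ref{main} and Proposition~\ref{exception}, $G^\circ$ is cubic and $3$-connected. It has no leaves, so $G$ is a subdivision of it. Now apply Theorem~\ref{subcubic}.
\end{proof}

For $k=1$, if at most six edges cut a cubic $3$-connected graph into four components, then each component meets exactly three of them and is odd. So this is the condition of \cite[Theorem~3.4.1]{GMP}.

\subsubsection*{Some examples}
There are finite cubic graphs of arbitrarily large order and cyclic edge-connectivity \cite{Wormald}. Take one with more than $8k+4$ vertices in which no $4k+2$ edges separate two cycles, and let $|F|\le4k+2$. By counting edges, some component of $G-F$ contains a cycle. The remaining vertices therefore induce a forest in $G$. If they form $t\ge1$ components of $G-F$, then $|F|\ge3t-(t-1)$, so $t\le2k$. As $\odd(F)$ is even, it is at most $2k$. Thus for every $k$ there are infinitely many $(4k+2,k)$-ac graphs with $\tau(G)>2k$.

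\subsection{Characterizing $(4k+3,k)$-ac and $(\omega,k)$-ac graphs}

\begin{theorem}\label{seven}
For a connected graph $G$, the following are equivalent: (a) $G$ is $(4k+3,k)$-ac, (b) $G$ is $(\omega,k)$-ac, and (c) $\tau(G)\le2k$. For each $k$ there are only finitely many such graphs up to homeomorphism, and $4k+3$ cannot be replaced by $4k+2$.
\end{theorem}

\begin{proof}
Lemma~\ref{edges} gives (c)$\Rightarrow$(b), and (b)$\Rightarrow$(a) is clear. Lemma~\ref{excess} and Theorem~\ref{main} give (a)$\Rightarrow$(c). There are finitely many reduced graphs with $\tau\le2k$, and each is the reduction of finitely many homeomorphism types. The examples above prove the last assertion.
\end{proof}

\subsection{Recognizing $(n,k)$-ac graphs}

\begin{prop}\label{hard}
Deciding whether a finite connected graph is $(n,k)$-ac, with $n$ and $k$ part of the input, is coNP-complete.
\end{prop}

\begin{proof}
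By Theorem~\ref{main}, obstructions certify the negative answers. For hardness, take a simple graph $H$ and $r\ge6$. Put $n=\binom r2+1$ and $k=n-r-1$. Add $5n$ isolated vertices to $H$, and join every vertex to each of $5n$ further independent vertices. The resulting graph $G$ has an $r$-clique if and only if $H$ has an $(r-1)$-clique. We show that this happens if and only if $G$ is not $(n,k)$-ac.

Given an $r$-clique, let $S$ consist of the midpoints of its edges and of one more edge. Every $S$-arc passes through a vertex of the clique. So there are at most $r<n-k$ internally disjoint ones.

Conversely, suppose $G$ is not $(n,k)$-ac. By Theorem~\ref{main}, the midpoints of some $t\le n$ edges admit at most $\nu$ internally disjoint arcs, where $\nu=r-(n-t)$. Let $a$ vertices meet at least two of these edges. Let $b$ of the edges have an end that meets no other. These ends can be joined in pairs through unused vertices, so $a+\half b\le\nu$. Hence
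\[t\le\binom a2+b\le\binom a2+2(\nu-a)+1,\]
which gives $\binom r2-2r\le\binom a2-2a$. As $a\le r$ and $r\ge6$, this forces $a=\nu=r$. Then $t=n$ and $b\le1$, so the $a$ vertices form a clique.
\end{proof}

\end{document}
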